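\documentclass[preprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Condensation of the $\pi$-mode in strained carbon chains with quantum nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the longitudinal motion of a strained carbon chain in which both the $\pi$ electrons and the nuclei are quantum particles. The chain is described by the Su--Schrieffer--Heeger--Hubbard Hamiltonian with a general bond potential and a general hopping amplitude. Condensation of the $\pi$-mode, which turns cumulene into polyyne, is known from simulations and approximate theories, while the existing proofs take the nuclei to be infinitely heavy. We prove it at finite nuclear mass, with all longitudinal modes retained and without the adiabatic approximation. If the static barrier against breaking the bond alternation exceeds an explicit zero-point correction, the exact ground state has long-range alternation, uniformly in the chain length. For noninteracting electrons this covers every nonzero electron--phonon coupling, provided the nuclei are heavy enough. For the original Su--Schrieffer--Heeger model we obtain an explicit upper bound on the critical strain, which decreases logarithmically with the mass. The proof combines reflections at a few frozen atoms with a localization argument repeated over all length scales. We also show that the period-three and period-four carbynes proposed by Chechin, Sizintsev and Usoltsev are not even metastable in the static model with noninteracting electrons. Our constants are explicit, but too large to certify the order at the physical mass of carbon.
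\end{abstract}
\maketitle

\section{Introduction}

Carbyne, the one-dimensional form of carbon, has two classical structures. All bonds of cumulene are equal, whereas short and long bonds alternate in polyyne. The second structure arises from the first by condensation of the $\pi$-mode, in which neighboring atoms move in opposite directions. This Peierls distortion~\cite{Peierls} grows under tension, which makes carbyne a candidate for electromechanical devices~\cite{ALY}.

Chechin, Sizintsev and Usoltsev~\cite{CSU} studied this mode by density functional simulations with classical nuclei and found that it softens at about $11\%$ strain. For a chain with a pair potential, they identified the critical strain with the inflection point of the potential. The resulting alternating structure was unstable in their Lennard-Jones model, although it appeared stable in simulations of eight carbon atoms. They also proposed two new carbynes, generated by the $\sigma$- and $\tau$-modes of periods three and four. Further static structures were examined in~\cite{Later}.

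It is not evident that a condensed mode survives quantization, because the zero-point displacements are comparable with the distortion. In~\cite{ALY}, the $\pi$-mode alone was quantized, and the transition was placed near $3\%$ strain. Quantum anharmonic effects were later treated variationally~\cite{Romanin,Villani}. For the Su--Schrieffer--Heeger (SSH) model~\cite{SSH}, Fradkin and Hirsch~\cite{FH} used renormalization group arguments and Monte Carlo simulations. They concluded that the order always survives for spin-$1/2$ electrons, but is lost at weak coupling for spinless ones. Later numerical work supports this picture~\cite{WAH} and indicates that Coulomb repulsion can also lead to a loss of order~\cite{PBB}.

The rigorous results on bond alternation concern static nuclei. Kennedy and Lieb~\cite{KL} proved that the static SSH ring has a minimizer of period two. Lieb and Nachtergaele~\cite{LN} allowed general potentials and hoppings and a Hubbard interaction, for rings of $4k+2$ atoms. Positive electron temperature was treated in~\cite{GKS}. With quantum phonons, the ground state of the repulsive SSH--Hubbard chain is known to be a unique singlet~\cite{Miyao}, which does not decide whether it is ordered. Long-range order has been proved for a modified Holstein model in two and three dimensions~\cite{MP} and for Euclidean lattice Gross--Neveu models~\cite{FG}. Both proofs use reflection positivity of the entire model. Yin and Lucas~\cite{YL} prove symmetry breaking in gapless magnets from a macroscopic energy barrier, and name barriers of order one as a direction for future work. In a chain, a domain wall has only a finite energy, and the acoustic phonons are gapless.

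In the present paper, we prove long-range bond alternation in the fully quantum chain. To our knowledge, this is the first such proof at finite nuclear mass, even for the original SSH model. We use the reflection inequality of~\cite{LN}, the idea of repeated reflections~\cite{FILS}, the IMS localization formula~\cite{CFKS} and an Agmon weight~\cite{Agmon}. Two steps are new. The first bounds the energy of a local defect with an error independent of the chain length. The second transfers this bound to arbitrarily long segments with a summable loss.

The model and the main result are stated in Sec.~\ref{model}. Chains with frozen atoms are introduced in Sec.~\ref{frozen} and applied to a local defect in Sec.~\ref{local}. The proof is completed in Sec.~\ref{scales}. Section~\ref{strain} deals with the critical strain, and Sec.~\ref{other} with the $\sigma$- and $\tau$-modes. The limits of the results are discussed in Sec.~\ref{concl}.

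\section{The $\pi$-mode within the quantum tight-binding model}\label{model}

Let us consider $N$ atoms of mass $M$ on a line, with coordinates $x_j$ and bond lengths $r_j=x_{j+1}-x_j$. The chain is strained by a force $f$ applied to its ends. Each atom carries $g\ge1$ spin-orbitals, with $g=4$ for carbyne and $g=2$ for polyacetylene. The Hamiltonian is
\begin{equation}\label{H}
H_N=\sum_{j=1}^{N}\frac{p_j^2}{2M}+\sum_{j=1}^{N-1}h_j(r_j)+U\sum_{j=1}^{N}\Big(\hat n_j-\frac g2\Big)^2,
\qquad h_j(r)=V(r)-t(r)T_j .
\end{equation}
Here $V(r)=\varphi(r)-fr$, where $\varphi$ is the pair potential, $t$ is the hopping amplitude, $\hat n_j$ counts the electrons on atom $j$, and $U$ has either sign. The operator $T_j=\sum_{\nu=1}^g(c^\dagger_{j\nu}c_{j+1,\nu}+\mathrm{h.c.})$ has norm $g$.

We assume that $\varphi$ and $t$ are real $C^2$ functions on the whole line and that\footnote{The SSH model satisfies these conditions. A Lennard-Jones or Morse potential must be modified outside the range of intact bonds. Some modification is unavoidable, since a breakable chain under tension has no ground state.}
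\begin{equation}\label{ass}
\lim_{|r|\to\infty}\frac{\varphi(r)-g|t(r)|}{|r|}=\infty,\qquad
M\Omega^2:=2\sup_r\big[\varphi''(r)+g|t''(r)|\big]<\infty .
\end{equation}
The second relation defines a bare phonon frequency $\Omega\propto M^{-1/2}$.

Operator inequalities are understood in the sense of quadratic forms. The free motion of the center of mass separates, and the remaining operator has discrete spectrum by~(\ref{ass}). Eigenstates always refer to this operator. The separation affects neither the bottom of the spectrum nor lower bounds by functions of the bond lengths. For even $N$, we denote by $E_N$ the ground-state energy at half filling, that is, with $gN/2$ electrons.

Now let us fix the nuclei so that the bonds are $r,r',r,r',\dots$, and let $e(r,r')$ be the lowest energy per atom, over all electron numbers, as $N\to\infty$. This limit exists because cutting a bond changes the energy by a bounded amount. The function $e$ is symmetric and continuous, and it grows faster than linearly by~(\ref{ass}). We denote its minimum by $e_*$. It is the static energy profile of the $\pi$-mode, with the size of the unit cell left free.

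Choose a length $l$ and an amplitude $d>0$. We call a pair $(r,r')$ \emph{alternating} if one of its members is below $l-2d$ and the other is above $l+2d$. The static barrier is
\begin{equation}\label{B}
B=\min\{e(r,r')-e_*:\ (r,r')\ \text{is not alternating}\}.
\end{equation}
The amplitude of the $\pi$-mode on one bond, and on a segment $J$ of $L$ consecutive bonds, is
\begin{equation}\label{A}
a_j=\tfrac12(-1)^j(r_j-l),\qquad A_J=\frac1L\sum_{j\in J}a_j .
\end{equation}
The displacement pattern $[a,-a\,|\,a,-a\,|\dots]$ of a chain with spacing $l$ gives $a_j=a$ for all $j$. The pair $(r_{j-1},r_j)$ is alternating exactly when $a_{j-1}$ and $a_j$ are both above $d$ or both below $-d$.

\medskip
\noindent\textbf{Theorem.} \emph{Suppose that, for some $0<\theta<d$,}
\begin{equation}\label{crit}
\Delta:=B-4\hbar\Omega-\frac{1200\,\hbar^2}{M(d-\theta)^2}>0 .
\end{equation}
\emph{Then there is a number $n_0$, independent of $N$, with the following property. Let $N$ be even, and let every atom of $J$ have at least $n_0$ atoms on each side.}

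\emph{(i) Every normalized state that vanishes where $|A_J|>\theta$ has energy at least $E_N+\Delta$.}

\emph{(ii) In every half-filled ground state, for $0<\epsilon<\theta$,}
\begin{equation}\label{main}
\mathrm{Prob}\big(|A_J|\le\theta-\epsilon\big)\le\frac{1}{\sinh^{2}\!\big(\epsilon\sqrt{M\Delta L}/\hbar\big)} .
\end{equation}
\emph{In particular, $L^{-2}\sum_{i,j\in J}\langle a_ia_j\rangle\ge\theta^2-o(1)$ as $L\to\infty$, uniformly in $N$.}
\medskip

The last statement is long-range order of period two. Thus, a static calculation with two atoms per cell is enough to certify order in the quantum chain.

Note that for $t\equiv0$ the function $e$ has a minimizer with $r=r'$, so that $B=0$. The double well that a pair potential produces at \emph{fixed} cell size~\cite{CSU} therefore never satisfies~(\ref{crit}). The barrier must come from the electrons.

\section{Chains with frozen atoms}\label{frozen}

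We call an atom \emph{frozen} if its kinetic energy is removed from~(\ref{H}) and its coordinate is treated as a parameter. Let $m+1$ consecutive atoms be frozen, with bond lengths $\rho_1,\dots,\rho_m$ between them. Let there be $n$ atoms to the left of the first of these bonds and $n'$ to the right of the last, so that $N=n+n'+m-1$. We write $F_{n,n'}(\rho_1,\dots,\rho_m)$ for the bottom of the spectrum over all electron numbers, and $F^0\ge F$ for the same quantity at half filling. Since kinetic energy is nonnegative,
\begin{equation}\label{freeze}
H_N\ge F_{n,n'}(r_n,\dots,r_{n+m-1}),
\end{equation}
where the right side is a multiplication operator. We need two further properties of these energies.

The first is that \emph{releasing an atom costs at most $\hbar\Omega/2$}:
\begin{equation}\label{release}
E_N\le F^0_{n,n'}(\rho_1,\dots,\rho_m)+(m+1)\frac{\hbar\Omega}{2}.
\end{equation}
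Indeed, take a trial state of the frozen chain. For each frozen atom, multiply it by a Gaussian wave function centered at the frozen position, with position variance $v$. This adds the kinetic energy $\hbar^2/(8Mv)$ per released atom. By~(\ref{ass}) and Taylor's formula,
\[
h_j(r+\xi)\le h_j(r)+\xi h_j'(r)+\tfrac14M\Omega^2\xi^2 .
\]
The linear term vanishes in the Gaussian average. An atom has at most two bonds, so the potential energy rises by at most $M\Omega^2v/2$ per released atom. The choice $v=\hbar/(2M\Omega)$ gives~(\ref{release}).

The second property is the \emph{reflection inequality}. Let a bond of length $\rho$ between two frozen atoms divide a chain into parts $X$ and $Y$. Let $X\bar X$ and $\bar YY$ be the chains in which each part is joined to its own mirror image by the same bond. Then
\begin{equation}\label{RP}
F(XY)\ge\tfrac12F^0(X\bar X)+\tfrac12F^0(\bar YY).
\end{equation}
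The version for static rings is Lemma~7 of~\cite{LN}. We give the argument to show that the other nuclei may remain quantum.

Order the spin-orbitals first by $\nu$ and then along the chain. The Jordan--Wigner transformation replaces each $c_{j\nu}$ in~(\ref{H}) by a spin-$1/2$ lowering operator, and operators of different spin-orbitals commute. The Hamiltonian becomes
\[
H_X\otimes1+1\otimes H_Y+V(\rho)-t(\rho)\sum_\nu\big(b_\nu^\dagger\otimes b_\nu+\mathrm{h.c.}\big),
\]
where $b_\nu$ acts on the atom next to the dividing bond. We may assume $t(\rho)\ge0$, since conjugation by the electron parity of the left part reverses this sign in each of the three chains.

On either part, let $C$ be complex conjugation followed by the exchange of empty and occupied spin-orbitals. This antiunitary map commutes with the Hamiltonian of the part and exchanges $b_\nu$ with $b_\nu^\dagger$. It also reverses the charge $\sum_j(\hat n_j-g/2)$.

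It suffices to consider normalized states $\psi$ of finite energy and definite total charge. In the Schmidt decomposition $\psi=\sum_i\lambda_i\,\xi_i\otimes\zeta_i$, with $\lambda_i>0$, all vectors can then be chosen with definite charges. Hence
\[
\psi_X=\sum_i\lambda_i\,\xi_i\otimes C\xi_i,\qquad \psi_Y=\sum_i\lambda_i\,C\zeta_i\otimes\zeta_i
\]
are normalized half-filled states of $X\bar X$ and $\bar YY$. Apart from the hopping across the dividing bond, the mean of their energies equals the energy of $\psi$. Put $P^\nu_{ik}=\langle\xi_i|b_\nu^\dagger|\xi_k\rangle$ and $Q^\nu_{ik}=\langle\zeta_i|b_\nu|\zeta_k\rangle$. That hopping contributes $-2t(\rho)$ times
\[
\sum\lambda_i\lambda_k\,\mathrm{Re}(P^\nu_{ik}Q^\nu_{ik}),\qquad
\sum\lambda_i\lambda_k|P^\nu_{ik}|^2,\qquad
\sum\lambda_i\lambda_k|Q^\nu_{ik}|^2
\]
in the states $\psi$, $\psi_X$ and $\psi_Y$, respectively. The first sum does not exceed the mean of the other two, which proves~(\ref{RP}).

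\section{Stability of the bond alternation against a local defect}\label{local}

We now show that there is an $n_0$ such that, for every even $N$ and every atom $j$ with at least $n_0$ atoms on each side,
\begin{equation}\label{loc}
H_N\ge E_N+e(r_{j-1},r_j)-e_*-4\hbar\Omega .
\end{equation}
It is essential that the error is of order $\hbar\Omega$, although the total zero-point energy is of order $N\hbar\Omega$.

Let us first separate the contribution of one atom. Define $\gamma_m=F^0_{n',n'}(r',r,r',\dots,r,r')$, where $r$ occurs $m$ times, so that $\gamma_0=F^0_{n',n'}(r')$. Reflection at the first frozen bond gives $\gamma_m\ge(\gamma_0+\gamma_{2m})/2$. By iteration,
\[
\gamma_1-\gamma_0\ge2^{-i}(\gamma_{2^i}-\gamma_0).
\]
Removing the two outer frozen bonds from the chain that defines $\gamma_m$ leaves two end pieces, independent of $m$, and a static chain of $2m$ atoms. Therefore $\liminf\gamma_m/m\ge2e(r,r')$, and $\gamma_1\ge\gamma_0+2e(r,r')$. Reflecting at the bond $r$, and then releasing the two frozen atoms of each doubled chain, we find
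\begin{align}
F_{n,n'}(r,r')&\ge\tfrac12F^0_{n,n}(r)+\tfrac12\gamma_1
\ge e(r,r')+\tfrac12F^0_{n,n}(r)+\tfrac12F^0_{n',n'}(r')\nonumber\\
&\ge e(r,r')+\tfrac12(E_{2n}+E_{2n'})-\hbar\Omega .\label{one}
\end{align}

It remains to compare the energies of chains of different lengths. Equations~(\ref{freeze})--(\ref{RP}) with a single frozen bond give, for all electron numbers,
\begin{equation}\label{conc}
H_{n+n'}\ge\tfrac12(E_{2n}+E_{2n'})-\hbar\Omega .
\end{equation}
In particular, $H_{2n}\ge E_{2n}-\hbar\Omega$. Removing one bond from a chain of $2n+2m$ atoms now yields
\[
E_{2n+2m}\ge E_{2n}+E_{2m}-C_0,\qquad C_0=2\hbar\Omega-\min_r\big[V(r)-g|t(r)|\big].
\]
So $E_{2n}-C_0$ is superadditive. By Fekete's lemma, $e_q=\lim E_{2n}/(2n)$ exists and equals $\sup_n(E_{2n}-C_0)/(2n)$.

To bound $e_q$, take a completely frozen chain of $2n$ atoms built from a minimizer of $e$. It is symmetric about its central bond, so $F^0=F$ by~(\ref{RP}). Releasing all its atoms gives
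\begin{equation}\label{eq}
e_q\le e_*+\hbar\Omega/2 .
\end{equation}
Consequently, the end energies $\beta_n=E_{2n}-2ne_q$ satisfy $\beta_n=o(n)$ and $\beta^*:=\sup_n\beta_n\le C_0$.

Equation~(\ref{conc}) also gives $\beta_{m+k}\ge(\beta_m+\beta_{m+2k})/2-\hbar\Omega$ for $m,k\ge1$. Doubling $k$ repeatedly, we obtain
\[
\beta_{m+k}\ge(1-2^{-i})(\beta_m-2\hbar\Omega)+2^{-i}\beta_{m+2^ik}.
\]
The last term vanishes as $i\to\infty$, so $\beta_{m+k}\ge\beta_m-2\hbar\Omega$. Choose $n_0$ with $\beta_{n_0}\ge\beta^*-\hbar\Omega/2$. Then $\beta_n\ge\beta^*-5\hbar\Omega/2$ for all $n\ge n_0$.

Finally, put $n=j-1$ and $n'=N-j$. Since $E_N\le Ne_q+\beta^*$, we have
\[
\tfrac12(E_{2n}+E_{2n'})\ge(N-1)e_q+\beta^*-\tfrac52\hbar\Omega\ge E_N-e_*-3\hbar\Omega ,
\]
where the last step uses~(\ref{eq}). Together with~(\ref{freeze}) and~(\ref{one}), this proves~(\ref{loc}).

Thus, forcing a defect of the alternation onto a prescribed atom costs at least $B-4\hbar\Omega$, however long the chain is.

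\section{Condensation of the $\pi$-mode on long segments}\label{scales}

Inequality~(\ref{loc}) shows that defects are rare, but even rare domain walls could destroy long-range order. If $A_J$ is small, there must be a defect somewhere in $J$. We shall locate it by successive halving. Each halving uses only amplitudes averaged over a length $\ell$, whose effective mass is of order $M\ell$. The kinetic costs are therefore summable over the scales.

Assign to bond $j$ the interval $[j,j+1)$, and regard $a_j$ as a step function on the line. For any real interval $I\subset J$, let $A(I)$ be the mean of this function over $I$. Then $A(I)=\sum_jw_ja_j$, where $0\le w_j\le1/|I|$ and $\sum_jw_j=1$. By~(\ref{A}), its gradient with respect to the nuclear coordinates satisfies
\begin{equation}\label{grad}
|\nabla A(I)|^2=\sum_j\Big(\frac{w_{j-1}+w_j}{2}\Big)^2\le\sum_jw_j^2\le\frac1{|I|}.
\end{equation}
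Define
\[
D(I)=\min\{|A(I')|:\ I'\subset I\ \text{is an interval of length}\ |I|/2\}.
\]
This is a Lipschitz function of the coordinates, with $|\nabla D(I)|^2\le2/|I|$ almost everywhere.

Let $I_1,I_2,I_3$ be the left, central and right subintervals of $I$ of length $|I|/2$. Then
\begin{equation}\label{geo}
|A(I)|\ge D(I)\ge\min_{i=1,2,3}D(I_i).
\end{equation}
Indeed, $A(I)$ is the mean of $A(I_1)$ and $A(I_3)$. As a window slides from $I_1$ to $I_3$, its average changes continuously and must take the value $A(I)$. This gives the first inequality. Apply it to the window that attains $D(I)$. We obtain an interval of length $|I|/4$ on which $|A|\le D(I)$. Every subinterval of that length lies in one of the $I_i$, which gives the second inequality.

Let $\kappa\ge0$ be the least integer with $L\le2^\kappa$. For $0\le k\le\kappa$, put $\ell_k=2^{k-\kappa}L$, so that $2^{k-1}<\ell_k\le2^k$. We introduce the sequences
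\begin{gather*}
\delta_k=(d-\theta)(1-2^{-1/3})\,2^{-k/3},\qquad \theta_0=d,\qquad \theta_{k+1}=\theta_k-\delta_k,\\
\Lambda_0=B-4\hbar\Omega,\qquad \Lambda_{k+1}=\Lambda_k-\frac{\pi^2\hbar^2}{2^kM\delta_k^2}.
\end{gather*}
We prove the following statement by induction on $k$. \emph{If $I\subset J$ has length $\ell_k$, and $\psi$ vanishes where $D(I)>\theta_k$, then}
\begin{equation}\label{ind}
\langle\psi|H_N-E_N|\psi\rangle\ge\Lambda_k\|\psi\|^2 .
\end{equation}

For $k=0$, the interval overlaps at most two adjacent bonds. Every average inside it is a convex combination of $a_{j-1}$ and $a_j$, for one fixed atom $j$ of $J$. If $D(I)\le d$, these two numbers cannot both be above $d$ or both be below $-d$. Hence $(r_{j-1},r_j)$ is not alternating wherever $\psi\ne0$, and~(\ref{ind}) follows from~(\ref{B}) and~(\ref{loc}).

Now let $|I|=\ell_{k+1}$, and let $\psi$ vanish where $D(I)>\theta_{k+1}$. For $i=1,2$, define an angle $\omega_i$ that equals $0$ for $D(I_i)\le\theta_{k+1}$, equals $\pi/2$ for $D(I_i)\ge\theta_k$, and is linear in $D(I_i)$ in between. Put
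\[
\chi_1=\cos\omega_1,\qquad\chi_2=\sin\omega_1\cos\omega_2,\qquad\chi_3=\sin\omega_1\sin\omega_2 .
\]
Each state $\chi_i\psi$ vanishes where $D(I_i)>\theta_k$. For $i=1,2$ this holds by construction. Where $\chi_3\psi\ne0$, both $D(I_1)$ and $D(I_2)$ exceed $\theta_{k+1}$, so~(\ref{geo}) forces $D(I_3)\le\theta_{k+1}$.

The $\chi_i$ are bounded Lipschitz functions of the bond lengths with $\sum_i\chi_i^2=1$. They commute with every term of~(\ref{H}) except the nuclear kinetic energy. The product rule then gives the IMS formula
\[
\langle\psi|H_N|\psi\rangle=\sum_i\langle\chi_i\psi|H_N|\chi_i\psi\rangle-\frac{\hbar^2}{2M}\Big\langle\psi\Big|\sum_i|\nabla\chi_i|^2\Big|\psi\Big\rangle ,
\]
in which
\[
\sum_i|\nabla\chi_i|^2=|\nabla\omega_1|^2+\sin^2\!\omega_1\,|\nabla\omega_2|^2
\le2\Big(\frac{\pi}{2\delta_k}\Big)^2\frac{2}{\ell_k}\le\frac{2\pi^2}{2^k\delta_k^2}.
\]
Applying the induction hypothesis to the three states $\chi_i\psi$ gives~(\ref{ind}) for $k+1$.

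The losses form geometric series:
\[
\sum_{k\ge0}\delta_k=d-\theta,\qquad
\sum_{k\ge0}\frac{\pi^2}{2^k\delta_k^2}=\frac{\pi^2}{(1-2^{-1/3})^3(d-\theta)^2}<\frac{1200}{(d-\theta)^2}.
\]
Hence $\theta_\kappa\ge\theta$ and $\Lambda_\kappa\ge\Delta$. Since $D(J)\le|A_J|$, statement~(i) of the theorem follows.

Let $\Psi$ be a normalized half-filled ground state, and put $W=\sinh[\mu\max(\theta-|A_J|,0)]$. Statement~(i) applies to $W\Psi$. Using the eigenvalue equation and~(\ref{grad}), we obtain
\[
\Delta\langle W^2\rangle\le\langle W\Psi|H_N-E_N|W\Psi\rangle
=\frac{\hbar^2}{2M}\langle|\nabla W|^2\rangle\le\frac{\hbar^2\mu^2}{2ML}\big(1+\langle W^2\rangle\big).
\]
For $\mu=\sqrt{M\Delta L}/\hbar$ this gives $\langle W^2\rangle\le1$. Since $W\ge\sinh(\mu\epsilon)$ where $|A_J|\le\theta-\epsilon$, we arrive at~(\ref{main}). The theorem is proved.

The last step works for any eigenstate of energy $E<E_N+\Delta$, with $E_N+\Delta-E$ in place of $\Delta$. Thus, all vibrational and electronic eigenstates within a fixed energy window are ordered as well.

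\section{The barrier and the critical strain}\label{strain}

Let us check that condition~(\ref{crit}) can be met. For $U=0$, the two-band spectrum of the alternating chain gives
\begin{equation}\label{band}
e(r,r')=\tfrac12[V(r)+V(r')]-g\,\overline{\varepsilon_k},\qquad
\varepsilon_k=\sqrt{s^2\cos^2k+y^2\sin^2k}.
\end{equation}
Here $t(r)=s+y$, $t(r')=s-y$, and the bar denotes the average over $k$.

Assume that the derivative $t'$ never vanishes. The usual Peierls argument then excludes minimizers with equal bonds. Indeed, the change $(r,r)\to(r+\xi,r-\xi)$ alters $s$ and the mean of $V$ by $O(\xi^2)$, while $y=t'(r)\xi+o(\xi)$. The electronic gain dominates, because as $y\to0$
\[
y^{-2}\,\overline{\varepsilon_k-|s\cos k|}=\overline{\sin^2k/(\varepsilon_k+|s\cos k|)}\to\infty ,
\]
uniformly for bounded $s$.

The function $e_*(f)$ is concave, so it is differentiable except at countably many forces. At a point of differentiability, all minimizers have the same mean bond length $l=-de_*/df$. They form a compact set disjoint from the line $r=r'$, so all of them are alternating for small $d$. Therefore $B>0$. The Hubbard term changes $B$ by at most $|U|g^2/4$, so this remains true for small $|U|$. Neither $B$ nor $d$ depends on $M$.

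Thus, \emph{for $t'\ne0$, for all but countably many forces, and for sufficiently small $|U|$, the ground state is ordered at every mass above a finite threshold.} The electron--phonon coupling may be arbitrarily weak.

The condition becomes explicit in the SSH model, where
\[
\varphi=\tfrac12K(r-R)^2,\qquad t=t_0-\alpha(r-R),\qquad U=0,\qquad\Omega^2=2K/M ,
\]
with $K,\alpha>0$. Put $u=g\alpha^2/K$ and $t_f=t_0-\alpha f/K$, and assume $t_f>0$. Up to a constant,
\[
e/g=[(s-t_f)^2+y^2]/(2u)-\overline{\varepsilon_k}.
\]
Take a minimizer $(s_*,y_*)$ with $y_*>0$. The only term odd in $s$ is $-t_fs/u$, and the even part has zero derivative at $s=0$. Hence $s_*>0$. Writing $\varepsilon_k^*$ for the corresponding band, we have the stationarity conditions
\begin{equation}\label{gap}
s_*-t_f=us_*\,\overline{\cos^2k/\varepsilon_k^*},\qquad 1=u\,\overline{\sin^2k/\varepsilon_k^*}.
\end{equation}
They imply the identity
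\begin{equation}\label{sos}
\frac{e-e_*}{g}=\frac{t_f(s-s_*)^2}{2us_*}+\overline{(\varepsilon_k-\varepsilon_k^*)^2/(2\varepsilon_k^*)},
\end{equation}
which is checked by expanding the squares. So the minimizer is unique up to exchange of the bonds, in agreement with~\cite{KL}. Its mean bond length $l$ satisfies $t(l)=s_*$, and its amplitude is $a_0=y_*/(2\alpha)$.

Suppose that $s_*\ge2u$, and put $z=y_*/s_*$ and $G=gy_*^2/s_*$. By~(\ref{gap}), both $s_*-t_f$ and $y_*$ are at most $2u/\pi$. Hence $t_f\ge u$ and $z\le1/\pi$. With $x=\cos k$, the second equation in~(\ref{gap}) also gives
\[
\frac{\pi s_*}{2u}\ge\int_0^1\frac{1-x^2}{\sqrt{x^2+z^2}}\,dx\ge\ln\frac2z-\frac12\ge\ln\frac1z .
\]
It follows that $G=gs_*z^2\ge2gu\exp(-\pi s_*/u)$.

Choose $d=a_0/4$. A pair that is not alternating then obeys $|y|\le|s-s_*|+y_*/4$. If $|s-s_*|\ge y_*/4$, the first term of~(\ref{sos}) gives $e-e_*\ge G/32$. Otherwise $|y|\le y_*/2$ and $|s|\le s_*(1+z/4)$. In this case consider the wave numbers with $|\cos k|\le z$, whose fraction is at least $2z/\pi$. For them $(\varepsilon_k^*)^2\le2y_*^2$ and
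\[
(\varepsilon_k^*)^2-\varepsilon_k^2\ge y_*^2\Big[\frac34(1-z^2)-\frac z2-\frac{z^2}{16}\Big]\ge\frac{y_*^2}{2}.
\]
The averaged expression in~(\ref{sos}) is thus at least $y_*/(64\sqrt2)$ there, and $e-e_*\ge G/(32\sqrt2\,\pi)$. The two cases together give $B\ge G/150$.

With $\theta=d/2$, Eq.~(\ref{crit}) now yields
\[
\Delta\ge\frac{G}{150}-4\hbar\Omega-76800\,\frac{(\hbar\Omega)^2}{G},
\]
which is positive for $\hbar\Omega\le G/5000$. Define the strain $\eta$ by $l=l_0(1+\eta)$, where $l_0$ is the static mean bond length at $f=0$. Then $s_*=t(l_0)-\alpha l_0\eta$. Thus, the quantum SSH chain is ordered, with amplitude at least $a_0/8$, whenever
\begin{equation}\label{eta}
t(l_0)-\frac u\pi\ln\frac{gu}{2500\,\hbar\Omega}\ \le\ \alpha l_0\,\eta\ \le\ t(l_0)-2u .
\end{equation}
When this interval is nonempty, its lower end bounds from above the strain needed for condensation. The bound decreases logarithmically with the nuclear mass. The upper end only marks the range in which we estimated $B$. The pair potential here is harmonic, so no inflection point is involved.

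\section{Properties of the $\sigma$- and $\tau$-modes}\label{other}

Condensation of the $\sigma$- and $\tau$-modes would give the bond sequences $[l_1l_1l_2\,|\dots]$ and $[l_1l_1l_2l_2\,|\dots]$ proposed in~\cite{CSU}. Let us first keep the nuclei classical, as in that paper. We take $U=0$ and assume $t>0$ and $t'<0$ at $l_1$ and $l_2$. We show that \emph{neither structure is a local energy minimum, for any pair potential and any strain.}

Use a cell of $2m$ atoms, with $m=3$ and $m=2$, respectively. Let $P_o$ and $P_e$ be the products of the hoppings $t_j=t(r_j)$ over the odd and the even bonds of the cell. In both structures $P_o=P_e$. Add a small $\pi$-mode displacement, $r_j\to r_j+2(-1)^ja$, which preserves the length. The quantity $\rho(a)=\frac12\ln(P_o/P_e)$ satisfies $\rho(0)=0$ and $\rho'(0)=-\sum_jt'(r_j)/t(r_j)>0$.

The electronic energy per cell is $-g$ times the $k$-average of the sum of the singular values of an $m\times m$ matrix $S(k,a)$. This matrix has $t_1,t_3,\dots$ on the diagonal, $t_2,t_4,\dots$ just below it, and $t_{2m}e^{ik}$ in the upper right corner. After a shift of $k$,
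\[
|\det S|=2\sqrt{P_oP_e}\,\sqrt{\sinh^2\rho+\sin^2(k/2)} .
\]
For small $a$, the matrix is singular only at $k=a=0$. Its rank there is $m-1$, because it has a nonsingular triangular minor. Near that point, the sum and the product of the other $m-1$ singular values are $C^2$ functions. The smallest singular value is therefore $Z\sqrt{\sinh^2\rho+\sin^2(k/2)}$, with a positive $C^2$ function $Z(k,a)$.

Consequently, for a small fixed $k_0$, the total energy per cell $\mathcal E(a)$ is a $C^2$ function of $a$ minus
\[
\frac{g}{2\pi}\int_{-k_0}^{k_0}Z\Big[\sqrt{\sinh^2\rho+\sin^2(k/2)}-|\sin(k/2)|\Big]dk .
\]
For $|a|\le|k|\le k_0$, the integrand is at least a positive constant times $a^2/|k|$. Thus, for some $c>0$ and all small $a\ne0$,
\begin{equation}
\mathcal E(a)+\mathcal E(-a)-2\mathcal E(0)\le-c\,a^2\ln(1/|a|)<0 .
\end{equation}
Both proposed carbynes are metals with a Peierls instability of their own.

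Let us return to quantum nuclei and arbitrary $U$. Suppose that the minimizer of $e$ is unique up to exchange and equals $(l-2a_0,l+2a_0)$, with $a_0>0$. By continuity and superlinear growth, for each $\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
\big||a_j|-a_0\big|+|a_j-a_{j-1}|\le\epsilon+C_\epsilon\,[e(r_{j-1},r_j)-e_*].
\]
By~(\ref{loc}), the ground-state mean of the left side is at most $\epsilon'=\epsilon+4C_\epsilon\hbar\Omega$ away from the ends. For $e^{iq}\ne1$, summation by parts gives
\begin{equation}
\Big\langle\Big|\frac1L\sum_{j\in J}e^{iqj}a_j\Big|\Big\rangle\le\frac{\epsilon'+2(a_0+\epsilon')/L}{|1-e^{iq}|}.
\end{equation}
The $\sigma$- and $\tau$-modes correspond to $q=\pm\pi/3$ and $q=\pm\pi/2$. Moreover, the mean of $\max(|A_J|-a_0,0)$ is at most $\epsilon'$, while for large $M$ the theorem applies with any $\theta<d<a_0$.

Thus, on long segments, $|A_J|$ tends in probability to the static amplitude $a_0$ as $M\to\infty$, and the amplitude at every other fixed wave number tends to zero.

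\section{Conclusion}\label{concl}

We have shown that condensation of the $\pi$-mode is a property of the exact ground state of the electron--phonon chain~(\ref{H}) whenever the static barrier satisfies~(\ref{crit}). This takes the soft-mode picture of~\cite{CSU} from one classical mode to all longitudinal modes of an arbitrarily long quantum chain. It also extends the dimerization established in~\cite{KL,LN} to finite nuclear mass, and proves the ordering predicted in~\cite{FH} for heavy nuclei. The proof assumes no spectral gap and uses no perturbation series.

The criterion is only sufficient, and its constants are far from optimal. For the mass of carbon, the last term in~(\ref{crit}) amounts to tens of electronvolts even for $d-\theta=0.1$~\AA. We therefore obtain no numerical critical strain for real carbyne. We have not shown that the chain is disordered below the interval~(\ref{eta}), and for spin-$1/2$ electrons at $U=0$ it is expected to remain ordered~\cite{FH}. The results concern longitudinal motion of an open chain at fixed force. Order for light nuclei, transverse vibrations, and a proof of the electronic gap at finite mass remain open.

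\end{document}
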